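\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage,parskip}
\bibpunct{(}{)}{;}{a}{,}{,}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Err}{\mathcal E}
\newcommand{\RE}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Restricted Eigenvalue Conditions without Subgaussian Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

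\begin{abstract}
\noindent
How much of the subgaussian hypothesis does a random design need in order to preserve norms on the Restricted Eigenvalue (RE) cone? We prove a two-sided bound for $n\times p$ matrices with i.i.d.\ rows and dependent columns. It uses only the size of the entries and one moment of order above two of the linear forms. If the entries are bounded and that moment is controlled, distortion $\theta$ at sparsity $s$ is reached with $O(\theta^{-2}s\log(ep/s))$ rows, as for a Gaussian matrix. Without the moment condition, $O(\theta^{-2}s\log(2s)\log(ep/s))$ rows suffice, and this is sharp in $\theta$, $s$ and $p$ together. For log-concave rows we obtain the optimal order $s\log^2(ep/s)$. Zhou's theorem on subgaussian designs follows from the same inequality.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq:model}
Y=X\beta+\xi,\qquad \xi\sim N(0,\sigma^2I_n),
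\end{equation}
where $X$ is an $n\times p$ design, $p$ may far exceed $n$, and $\beta$ has at most $s\le p/2$ nonzero entries. The Lasso \citep{Tib96} minimizes $\norm{Y-Xb}_2^2/(2n)+\lambda_n\norm b_1$ over $b$. The Dantzig selector \citep{CT07} minimizes $\norm b_1$ subject to $\norm{X^T(Y-Xb)/n}_\infty\le\lambda_n$. With high probability their errors lie, for $k_0=3$ and $k_0=1$ respectively, in the cone
\[
\mathcal C=\{\delta\in\R^p:\ \norm{\delta_{T_0^c}}_1\le k_0\norm{\delta_{T_0}}_1\},
\]
where $T_0$ indexes the $s$ entries of $\delta$ of largest magnitude. The condition $RE(s,k_0,X)$ of \citet{BRT09} asks that
\[
K(s,k_0,X):=\sup_{0\ne\delta\in\mathcal C}\frac{\sqrt n\,\norm{\delta_{T_0}}_2}{\norm{X\delta}_2}<\infty .
\]

\citet{Zhou09} verified this for $X=\Psi\Sigma^{1/2}$, where $\Sigma$ has the same property and the rows of $\Psi$ are i.i.d., isotropic and $\psi_2$ with constant $\alpha$. Her main theorem is two-sided: $\norm{X\delta}_2/\sqrt n$ is within a factor $1\pm\theta$ of $\norm{\Sigma^{1/2}\delta}_2$ on all of $\mathcal C$, with probability at least $1-2\exp(-c\theta^2n/\alpha^4)$, once
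\begin{equation}\label{eq:zhou}
n\ge C\theta^{-2}\alpha^4\rho_{\max}(s)\,(2+k_0)^2K^2(s,k_0,\Sigma)\,s\log(5ep/s).
\end{equation}
Here $\rho_{\max}(s)$ is the largest eigenvalue of an $s\times s$ principal submatrix of $\Sigma$. The factor $\rho_{\max}(s)$ was later removed \citep{RWY10,RZ13,BLT18}, and the deviation inequality of \citet{JLPY22} replaces $\alpha^4$ by the optimal $\alpha^2\log(2\alpha)$. What remains to be improved is the hypothesis that every linear form is subgaussian.

The lower estimate alone is known to survive under weak moment assumptions \citep{Oli16,LM17}. The known two-sided estimates pay in extra logarithms. For bounded entries, with all other parameters fixed, \citet{RZ13} need $s\log p\,\log^3(s\log p)$ rows. \citet{HR17} and \citet{BDJR21} need $s\log^2s\log p$. Recently \citet{BIK26} reached $\theta^{-5}s\log(2s/\theta)\log(2ep/s)$ for rows sampled from a unitary matrix with entries of equal modulus. At fixed $\theta$ this matches the lower bound of \citet{BLLMR19}. They remark that $\theta^{-5}$ can be lowered to $\theta^{-2}\log(2/\theta)$, and leave the sharp dependence on $\theta$ open. For isotropic log-concave rows, \citet{ALLPT14} need $s\log^2(2p/s)\log\log(3s)$ rows, which is optimal up to the last factor.

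Our aim is a single inequality that contains Zhou's theorem and improves each of these two-sided bounds. In particular, it shows that the factor $\log s$ for bounded designs disappears when any moment of order above two is under control.

\subsection{Assumptions for a random design}

The rows $X_1,\dots,X_n$ of $X$ are independent copies of a vector $x\in\R^p$ with law $\mu$. We put $\Sigma=\E xx^T$ and assume $\Sigma_{jj}=1$ for all $j$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\begin{assumption}[$RE(s,k_0,\Sigma)$]\label{as:re}
The quantity $K(s,k_0,\Sigma):=\sup_{0\ne\delta\in\mathcal C}\norm{\delta_{T_0}}_2/\norm{\Sigma^{1/2}\delta}_2$ is finite.
\end{assumption}

Throughout we write
\[
E_s=\{\delta\in\mathcal C:\norm{\Sigma^{1/2}\delta}_2=1\},\qquad
d=(1+k_0)^2K^2(s,k_0,\Sigma)\,s,\qquad L=\log(ep/s).
\]
The coordinate vectors belong to $E_s$, so $d\ge s$.

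\begin{assumption}[Moment index]\label{as:h}
For some $h\ge1$, we have $\E|\ip{x,\delta}|^{2+1/h}\le2$ for all $\delta\in E_s$.
\end{assumption}

If $\E|\ip{x,\delta}|^q\le R$ on $E_s$, with $q>2$ and $R\ge2$, then by H\"older's inequality we may take any
\begin{equation}\label{eq:holder}
h\ge\max\{1,\ (\log_2R)/(q-2)\}.
\end{equation}

To measure the entries, we average their squares along a row with weights that are not too concentrated. Let
\[
\A=\Big\{a\in\R_+^p:\ \sum_ja_j=1,\ \norm a_2\le 2/\sqrt s\Big\},\qquad |z|_a^2=\sum_ja_jz_j^2,
\]
and for $\gamma>0$ let
\[
N(\gamma)=\gamma^{-2}\,\E\sup_{a\in\A}\sum_{i=1}^n\big(|X_i|_a^2-\gamma^2\big)_+ .
\]
This is a weighted count of the rows whose entries exceed $\gamma$ on average.

\begin{assumption}[Effective bound on the entries]\label{as:B}
The number $B\ge1$ satisfies $N(B)\le L$.
\end{assumption}

Such a $B$ always exists, and it may depend on $n$. If $|x_j|\le B$ for all $j$, then $N(B)=0$.

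\subsection{The main theorem}

Define
\[
Z=\sup_{\delta\in E_s}\Big|\frac{\norm{X\delta}_2^2}{n}-1\Big|,\qquad
\RE(\theta)=\Big\{\inf_{\delta\in E_s}\frac{\norm{X\delta}_2^2}{n}\ge1-\theta\Big\},\qquad
\kappa=\sup_{\delta\in E_s}\E\ip{x,\delta}^4\in[1,\infty].
\]
On $\RE(\theta)$ we have $K(s,k_0,X)\le K(s,k_0,\Sigma)/(1-\theta)$. The event $Z\le\theta$ gives the whole conclusion of Zhou's theorem, including its bounds on the column norms.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:re}--\ref{as:B},
\begin{equation}\label{eq:main}
\E Z\le C\big(\sqrt\Delta+\Delta\big),\qquad\text{where }\ \Delta=\frac{hB^2d\log(ep/s)}{n}.
\end{equation}
If $0<\theta<1$ and $n\ge C\theta^{-2}hB^2dL$, then $\E Z\le\theta$, and $\RE(\theta)$ has probability at least $1-\exp(-c\theta^2n/\min\{\kappa,B^2d\})$.
\end{theorem}

Theorem \ref{thm:main} and its truncated form, Theorem \ref{thm:trunc}, give the following sample sizes.

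\begin{theorem}\label{thm:classes}
Let Assumptions \ref{as:re} and \ref{as:h} hold, and let $0<\theta<1$.
\begin{itemize}
\item[(a)] \emph{Bounded entries.} Suppose $|x_j|\le B$ for all $j$. If $n\ge C\theta^{-2}hB^2dL$, then $Z\le\theta$ with probability at least $1-\exp(-c\theta^2n/(B^2d))$. One may always take $h=\log_2(2B^2d)$.
\item[(b)] \emph{Subgaussian entries.} Suppose $\E\exp(x_j^2/\alpha^2)\le2$ for all $j$. For $n\ge L$, Assumption \ref{as:B} holds with $B^2=4\alpha^2\log(en/L)$. Moreover, if $n\ge C\theta^{-2}\alpha^2h^2dL$, then $\RE(\theta)$ has probability at least $1-\exp(-c\theta^2n/\kappa)$.
\item[(c)] \emph{Subgaussian rows.} Suppose $x=\Sigma^{1/2}\Psi_0$, where $\E\Psi_0\Psi_0^T=I$ and $\E\exp(\ip{\Psi_0,y}^2/\alpha^2)\le2$ for all unit vectors $y$. If $n\ge C\theta^{-2}\alpha^2\log^2(2\alpha)\,dL$, then $Z\le\theta$ with probability at least $1-2\exp(-c\theta^2n/\alpha^4)$.
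\item[(d)] \emph{Log-concave rows.} Suppose $x=\Sigma^{1/2}\Psi_0$, with $\Psi_0$ centered, isotropic and log-concave. If
\[
n\ge C\theta^{-2}dL\Big(L+\log^2\frac{\rho_{\max}(s)\,d}{s\theta}\Big),
\]
then $\E Z\le\theta$, and $\RE(\theta)$ has probability at least $1-\exp(-c\theta^2n)$.
\end{itemize}
\end{theorem}

Consider $\Sigma=I$ and $k_0=1$. Then $d=4s$, and $Z$ dominates the restricted isometry constant $\theta_s$, which is the same supremum taken over $s$-sparse unit vectors. If each row consists of four-wise independent uniform signs, then $B=h=1$. So (a) gives $\theta_s\le\theta$ from $C\theta^{-2}s\log(ep/s)$ rows, although the linear forms may be far from subgaussian. Part (d) gives $\E\theta_s\le\theta$ from $C(\theta)s\log^2(ep/s)$ rows. For i.i.d.\ rows this removes the factor $\log\log(3s)$ of \citet{ALLPT14}, and the resulting order is optimal for exponential entries \citep{ALPT11}.

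Both terms of \eqref{eq:main} are attained. In the next two examples $\Sigma=I$.

\begin{proposition}\label{prop:lower}
(i) Let $4\le s\le p/2$ be powers of two and let $B\ge1$. Let $x$ be $B$ times a uniformly chosen row of the $p\times p$ Walsh matrix with probability $B^{-2}$, and $0$ otherwise. Then
\[
\E\theta_s\ge c\min\Big\{1,\sqrt{B^2s\log s\,\log(ep/s)/n}\Big\}.
\]
(ii) Let $x=\zeta\cdot(\ve_1,\dots,\ve_p)$, where $\zeta\sim N(0,1)$ and the uniform signs $\ve_j$ are all independent. Then $\E\theta_s\ge c\,sL\log(en/L)/n-1$ for $n\ge L$.
\end{proposition}

For $B\le s$, part (i) and Theorem \ref{thm:main} show that $\E\theta_s$ has exactly the order of the displayed square root, whenever that is at most $1$. This settles the dependence on the distortion for sampling with replacement. In (ii) we may take $h=\alpha=2$. Hence the logarithm in the value of $B^2$ in Theorem \ref{thm:classes}(b) is necessary for a two-sided bound, although $\RE(\theta)$ does not need it.

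\begin{remark}\normalfont
Part (c) is included to show that \eqref{eq:zhou} is covered, with the same probability. It is not new, and it is weaker by a factor $\log(2\alpha)$ than what \citet{JLPY22} give for subgaussian rows. We prove that the factor $h$ is necessary only when $h$ is of order $\log s$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We deduce the theorem from a bound for truncated squares. The lemmas behind it are stated in Section \ref{sec:complexity} and proved in Appendix \ref{app:complexity}. Write $f_v(z)=\ip{z,v}$, and let $\mu_n$ be the empirical measure of the rows. Let $T\subset\R^p$ be any set whose elements satisfy
\begin{equation}\label{eq:T}
\norm v_1^2\le d,\qquad \norm v_2^2\le d/s,\qquad \E|f_v(x)|^{2+1/h}\le2 .
\end{equation}
The set $E_s$ qualifies; see Appendix \ref{app:prelim}. For $\tau>0$ put $Z_\tau=\sup_{v\in T}|(\mu_n-\mu)(f_v^2\wedge\tau^2)|$.

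\begin{theorem}\label{thm:trunc}
Let $0<M\le B$ and $m\ge0$ be arbitrary, and put $\gamma_l=\min\{B,2^{l/(8h)}M\}$. Suppose that
\begin{equation}\label{eq:profile}
N(\gamma_l)\le m+64^{-l}n\qquad\text{for } l=0,1,2,\dots
\end{equation}
Then for every $\tau>0$,
\[
n\,\E Z_\tau\le C\Err,\qquad\text{where }\ \Err=M\sqrt{hdLn}+hB^2dL+\tau^2m .
\]
\end{theorem}

This theorem uses only \eqref{eq:T} and \eqref{eq:profile}, and not the normalization of $\Sigma$. Applied to real and imaginary parts separately, it also covers complex designs such as random Fourier rows.

As in \citet{Bou14} and \citet{HR17}, we cut $f_v^2$ into dyadic levels. We locate the level sets by a descent in which one relative entropy pays for the corrections at all levels. That idea is due to \citet{BIK26}. We pay for a data-dependent choice by its description length, as in sample compression \citep{LW86}, and we name a point by a waiting time, as in rejection sampling protocols \citep{HJMR10}.

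Three further steps remove the remaining losses. First, the descent runs against the sample and the population together, so a set found at height $2^l$ has small probability. The Poisson tail of its occupancy then cancels the cost, of order $l$, of each correction. Second, the descent only locates the level sets, and the values on them are handled by contraction. This gives the rate $\theta^{-2}$. Third, the update is chosen to tolerate unbounded entries.

\subsection{The complexity measures}\label{sec:complexity}

For $\phi:\R\to\R$ and a Borel set $S\subset\R^p$, let
\[
W(\phi,S)=n\sup_{v\in T}\big|(\mu_n-\mu)\big(\phi(f_v)\one_S\big)\big| .
\]

\begin{lemma}[A fixed set]\label{lem:fixed}
If $\phi$ is Lipschitz with $\phi(0)=0$, and $S$ is deterministic, then for all $\gamma>0$,
\[
\E W(\phi,S)\le C\operatorname{Lip}(\phi)\,\gamma\sqrt{dL\,\big(n\mu(S)+N(\gamma)\big)}.
\]
\end{lemma}

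Let $\bar l$ be the largest integer with $2^{\bar l}<\tau$. The \emph{levels} are the integers $0\le l\le\bar l$; there are none if $\tau\le1$. Then $t^2\wedge\tau^2=\phi_{-1}(t)+\sum_l\phi_l(t)$, where
\[
\phi_{-1}(t)=t^2\wedge1\wedge\tau^2,\qquad \phi_l(t)=(t^2\wedge4^{l+1}\wedge\tau^2)-(t^2\wedge4^l).
\]
For $l\ge0$, the function $\phi_l$ is $2^{l+2}$-Lipschitz, takes values in $[0,3\cdot4^l]$, and vanishes for $|t|\le2^l$.

For a probability vector $q$ on $\{1,\dots,p\}\times\{+,-\}$, set $u(q)_j=\sqrt d\,(q_{j+}-q_{j-})$ and $a(q)_j=q_{j+}+q_{j-}$. Let
\[
\Q=\big\{q:\ a(q)\in\A,\ \ \E|f_{u(q)}(x)|^{2+1/h}\le2\big\}.
\]
This set is convex and compact, and it contains the uniform vector $q_0$. With $D$ denoting relative entropy, we check in Appendix \ref{app:prelim} that
\begin{equation}\label{eq:Q}
T\cup(-T)\subset u(\Q),\qquad D(q\|q_0)\le3L,\qquad f_{u(q)}(z)^2\le d\,|z|_{a(q)}^2\qquad(q\in\Q).
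\end{equation}
Let $\Q_+$ consist of the elements of $\Q$ with positive entries.

\begin{lemma}[One correction]\label{lem:step}
There is a Borel map $U:\Q_+\times\R^p\to\Q_+$ such that for all $q\in\Q$,
\[
D(q\|U(w,y))\le D(q\|w)-d^{-1/2}\ip{y,u(q)-u(w)}+|y|_{a((q+w)/2)}^2 .
\]
\end{lemma}

\paragraph{Words.}
For integers $l,k\ge0$, put $r_{lk}=2^{l-k-3}$ and $\pi_{lk}=r_{lk}^2/\gamma_{l+k}^2$. Note that $\pi_{l+1,k}\ge2\pi_{lk}$. To each pair $(l,k)$ attach an infinite sequence of auxiliary points. Each point is a uniformly chosen row of $X$ or a fresh copy of $x$, according to a fair coin. The coins, row indices and fresh copies are independent of each other and of $X$, and we denote them collectively by $\Xi$. Given $X$, the auxiliary points are i.i.d.\ with law $\nu=(\mu+\mu_n)/2$.

A \emph{letter} is a quadruple $(l,k,\ve,g)$ with $\ve=\pm1$ and $g$ a positive integer. Its cost is $\log(2^{l+k+4}g(g+1))$. A \emph{word} $\omega$ is a finite list of $|\omega|\ge0$ letters, and $\cost(\omega)\ge|\omega|$ is the sum of their costs. The sum of $e^{-\cost}$ over all letters is $1/2$, so
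\begin{equation}\label{eq:kraft}
\sum_\omega e^{-\cost(\omega)}=2 .
\end{equation}

To read a word, start with states $w_0=w_1=\dots=q_0$ and with a pointer just before the start of each auxiliary sequence. The letter $(l,k,\ve,g)$ moves the pointer of sequence $(l,k)$ forward by $g$ places, to a point $z$, and makes the replacement
\begin{equation}\label{eq:update}
w_k\leftarrow U\Big(w_k,\ \frac{\ve\,r_{lk}}{4\sqrt d\,\gamma_{l+k}^2}\,z\Big).
\end{equation}
Using the final states, define
\[
A_{lk}(\omega)=\{z:|f_{u(w_k)}(z)|>2^l-3r_{lk}\},\qquad
S_{lk}(\omega)=A_{lk}(\omega)\setminus\bigcup_{k'<k}A_{lk'}(\omega).
\]

\begin{lemma}[A set chosen from the data]\label{lem:select}
Fix a level $l$, an integer $k\ge0$ and $\lambda>0$. For any word $\omega$ depending on $(X,\Xi)$, the set $S=S_{lk}(\omega)$ satisfies
\begin{align*}
\E W(\phi_l,S)\le C\,\E\Big[\,&2^l\gamma_{l+k}\sqrt{dL\big(n\mu(S)+64^{-l-k}n+m\big)}\\
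&+4^l|\omega|+4^l\,\frac{1+\cost(\omega)}{\lambda}+4^l\lambda e^\lambda n\mu(S)\Big].
\end{align*}
\end{lemma}

\paragraph{The descent.}
Let $q\in\Q$ be a measurable function of $X$, and let $v=u(q)$. For each $k\ge0$, \emph{round} $k$ starts from $w_k=q_0$ and visits the levels $l=\bar l,\dots,0$ in decreasing order, without resetting its state. At level $l$ it considers
\[
G=\big\{z:\ |\ip{z,v-u(w_k)}|>r_{lk},\ \ |z|_{a((q+w_k)/2)}^2\le2\gamma_{l+k}^2\big\}.
\]
If $\nu(G)\le64^{-l-k}$, the level ends. Otherwise the pointer of sequence $(l,k)$ moves to the next point $z$ that lies in $G$, say by $g$ places. We record the letter $(l,k,\ve,g)$, where $\ve$ is the sign of $\ip{z,v-u(w_k)}$. We then apply \eqref{eq:update}, recompute $G$, and repeat.

Let $b_{lk}$ be the number of letters recorded at level $l$ of round $k$. Let $u_{lk}$ be the value of $u(w_k)$ when this level ends, and let $H_{lk}=\{z:|\ip{z,v-u_{lk}}|>r_{lk}\}$.

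\begin{lemma}[The descent]\label{lem:descent}
Each round terminates almost surely, and the following hold.
\begin{itemize}
\item[(i)] $\sum_lb_{lk}\pi_{lk}\le24dL$ for every $k$.
\item[(ii)] The letters recorded at level $l$ of round $k$ have expected total cost at most $C(l+k+1)\E b_{lk}$.
\item[(iii)] Both $\mu(H_{lk})$ and $\E\mu_n(H_{lk})$ are at most $3\cdot64^{-l-k}+m/n$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:trunc}}

By monotone convergence along a countable dense subset, we may take $T$ finite. Since $Z_\tau\le\tau^2$, we may assume $m\le n$. Run the descent with $v\in T$ a vector attaining $Z_\tau$. Put
\[
\vartheta=\min\{1,M\sqrt{hdL/n}\},\qquad Q=M^2/\vartheta+B^2 .
\]
Then $\vartheta n\le\Err$ and $hQdL\le2\Err$. Let $l_*\ge0$ be the largest integer with $16^{-l_*}\ge\vartheta$ and $64^{-l_*}n\ge m$, and let $k_l=(l_*-l)_+$.

\paragraph{Step 1: decomposition.}
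Let $\omega_{lk}$ list, in order, the letters recorded at levels $l'\ge l$ of rounds $k'\le k$. Reading it produces the vectors $u_{lk'}$ for $k'\le k$. Write $A_{lk}=A_{lk}(\omega_{lk})$ and $S_{lk}=S_{lk}(\omega_{lk})$. Since $r_{l,k-1}=2r_{lk}$, the triangle inequality gives
\begin{gather}
\{|f_v|>2^l\}\subset A_{lk}\cup H_{lk},\qquad S_{l0}\subset\{|f_v|>2^{l-1}\}\cup H_{l0},\label{eq:incl1}\\
S_{lk}\subset A_{lk}\setminus A_{l,k-1}\subset H_{lk}\cup H_{l,k-1}\qquad(k\ge1).\label{eq:incl2}
\end{gather}
The sets $S_{l0},\dots,S_{lk_l}$ are disjoint and cover $A_{lk_l}$. Therefore
\begin{equation}\label{eq:decomp}
nZ_\tau\le W(\phi_{-1},\R^p)+\sum_l\sum_{k=0}^{k_l}W(\phi_l,S_{lk})+3n\sum_l4^l(\mu+\mu_n)(H_{lk_l}).
\end{equation}
The first term has mean at most $CM\sqrt{dLn}$, by Lemma \ref{lem:fixed} with $\gamma=M$. By Lemma \ref{lem:descent}(iii), the last term has mean at most
\[
C\sum_l4^l\big(64^{-\max(l,l_*)}n+m\big).
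\]
Note that $\sum_l4^l\le2\tau^2$. If $16^{-l_*-1}<\vartheta$, the display is at most $C(\vartheta n+\tau^2m)$. Otherwise $64^{-l_*}n<64m$, and it is at most $C\tau^2m$.

It remains to bound the double sum. Call $(l,k)$ \emph{active} if $\pi_{lk}\le24dL$. If $(l,k)$ is not active, Lemma \ref{lem:descent}(i) gives $b_{l'k}=0$ for all $l'\ge l$. Then $u_{lk}=0$ and $S_{lk}$ is empty. So only active pairs contribute.

\paragraph{Step 2: the rounds $k\ge1$.}
Here $t:=l+k\le l_*$, so $m\le64^{-t}n$. By \eqref{eq:incl2}, $\mu(S_{lk})\le C64^{-t}$. For $l'\ge l$ and $k'\le k$, Lemma \ref{lem:descent}(i) gives
\[
b_{l'k'}\le 24dL/\pi_{l'k'}\le C2^{l-l'}4^{k'-l}\gamma_t^2dL .
\]
Using Lemma \ref{lem:descent}(ii), and the fact that $(l,k)$ is active, we get
\[
1+\E\cost(\omega_{lk})\le C(t+1)4^{k-l}\gamma_t^2dL .
\]
Apply Lemma \ref{lem:select} with $\lambda=8^t\vartheta\le1$. Since $\gamma_t^2\le2^{t/4}M^2$,
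\[
\E W(\phi_l,S_{lk})\le C8^{-t}\Big[2^l\gamma_t\sqrt{dLn}+(t+1)4^k\frac{\gamma_t^2dL}{\vartheta}+4^l\vartheta n\Big]\le C(t+1)2^{-3t/4}\Err .
\]
At most $t$ pairs share a value of $t$, so these terms sum to at most $C\Err$.

\paragraph{Step 3: the round $k=0$.}
Write $\mu_l=\mu(S_{l0})$. Because $u_{l0}\in u(\Q)$, Markov's inequality gives $\mu_l\le C2^{-l(2+1/h)}$. Combine this with \eqref{eq:incl1} and Lemma \ref{lem:descent}(iii), and bound a minimum by a geometric mean:
\[
\mu_l\le\mu(|f_v|>2^{l-1})+3\cdot64^{-l}+C\sqrt{m/n}\;2^{-l(1+1/(2h))}.
\]
The moment bound in \eqref{eq:T} and $\sum_l2^l\le2\tau$ now give, almost surely,
\begin{equation}\label{eq:mass}
\sum_l2^{l(2+1/(2h))}\mu_l\le C\big(1+\tau\sqrt{m/n}\big).
\end{equation}
We apply Lemma \ref{lem:select} with
\[
\lambda_l=\frac{(l+1)\gamma_l^2}{12hQ}
\]
and sum each of its four terms over the active levels.

\emph{First term.} We have $\gamma_l\le2^{l/(8h)}M$ and $\sum_l2^{-l/(4h)}\le Ch$. By Cauchy--Schwarz and \eqref{eq:mass},
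\[
\sum_l2^l\gamma_l\sqrt{dLn\mu_l}\le CM\sqrt{hdLn}\,\big(1+\tau\sqrt{m/n}\big)\le C\Err .
\]
The summand $64^{-l}n$ under the square root contributes at most $CM\sqrt{dLn}$. The summand $m$ contributes at most $2\tau B\sqrt{dLm}\le\Err$.

\emph{Second term.} By Lemma \ref{lem:descent}(i), $\sum_l4^l|\omega_{l0}|\le2\sum_l4^lb_{l0}\le CB^2dL$.

\emph{Third term.} We have $4^l/\lambda_l=768\,hQ\,\pi_{l0}/(l+1)$. The active $\pi_{l0}$ sum to at most $48dL$. Also
\[
\sum_{l\le l'}\frac{l'+1}{l+1}\,\pi_{l0}\le\pi_{l'0}\sum_{l\le l'}(l'-l+1)2^{l-l'}\le4\pi_{l'0}.
\]
Hence, by Lemma \ref{lem:descent}(ii) and then (i),
\[
\sum_{l\text{ active}}4^l\,\frac{1+\E\cost(\omega_{l0})}{\lambda_l}\le ChQ\Big(dL+\E\sum_{l'}b_{l'0}\pi_{l'0}\Big)\le ChQdL\le C\Err .
\]

\emph{Fourth term.} Let $y=(l+1)/(12h)$. Then $\lambda_l\le y$ and $\lambda_l\le y\vartheta2^{l/(4h)}$. Since $1/6<(\log2)/4$,
\[
\lambda_le^{\lambda_l}\le\vartheta2^{l/(4h)}e^{2y}\le2\vartheta2^{l/(2h)}.
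\]
By \eqref{eq:mass},
\[
\sum_l4^l\lambda_le^{\lambda_l}n\mu_l\le C(\vartheta n+\vartheta\tau\sqrt{mn})\le C(\vartheta n+\tau^2m)\le C\Err .
\]
Thus each of the three parts of \eqref{eq:decomp} has mean at most $C\Err$. \qed

\subsection{Removing the truncation}

We now prove Theorem \ref{thm:main}. Take $T=E_s$, $M=B$, $m=L$ and $\tau^2=B^2d$. Theorem \ref{thm:trunc} gives $\E Z_\tau\le C(\sqrt\Delta+\Delta)$. By \eqref{eq:Q}, each $v\in T$ has an $a\in\A$ with $(f_v(z)^2-\tau^2)_+\le d(|z|_a^2-B^2)_+$ for all $z$. Thus
\begin{equation}\label{eq:top}
\sup_{v\in T}\mu\big((f_v^2-\tau^2)_+\big)\le\E\sup_{v\in T}\mu_n\big((f_v^2-\tau^2)_+\big)\le\tau^2N(B)/n .
\end{equation}
The right side is at most $\Delta$, which proves \eqref{eq:main}.

Under the stated bound on $n$, we have $\E Z\le\theta$, $\E Z_\tau\le\theta/3$ and $\Delta\le\theta/3$. Let $Z_\tau^-=\sup_{v\in T}(\mu-\mu_n)(f_v^2\wedge\tau^2)$. Then $\norm{X\delta}_2^2/n\ge1-\Delta-Z_\tau^-$ on $E_s$. The probability bound follows from the first inequality in \eqref{eq:tails} below. \qed

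\section{$\ell_1$ and $\ell_2$ convergence for the Lasso and the Dantzig selector}

The event $Z\le\theta$ supplies both the RE condition and the column norms. So the known error bounds extend to all the designs above.

\begin{theorem}
Consider \eqref{eq:model} with $\xi$ independent of $X$, under Assumption \ref{as:re}. Let $0<\theta<1$ and $A\ge0$, and put
\[
\lambda_*=(1+\theta)\sigma\sqrt{2(1+A)(\log p)/n},\qquad \Gamma=4K^2(s,k_0,\Sigma)/(1-\theta)^2 .
\]
With probability at least $\PP(Z\le\theta)-(p^A\sqrt{\pi\log p})^{-1}$, the following hold.
\begin{itemize}
\item[(a)] If $k_0=3$ and $\lambda_n\ge2\lambda_*$, the Lasso satisfies $\norm{\hat\beta-\beta}_2\le2\Gamma\lambda_n\sqrt s$ and $\norm{\hat\beta-\beta}_1\le\Gamma\lambda_ns$.
\item[(b)] If $k_0=1$ and $\lambda_n\ge\lambda_*$, the Dantzig selector satisfies $\norm{\hat\beta-\beta}_2\le3\Gamma\lambda_n\sqrt s$ and $\norm{\hat\beta-\beta}_1\le2\Gamma\lambda_ns$.
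\end{itemize}
\end{theorem}

\begin{proof}
For a fixed design whose columns have norm at most $(1+\theta)\sqrt n$, \citet[Appendix C]{Zhou09}, following \citet{BRT09}, proves these bounds with $4K^2(s,k_0,X)$ in place of $\Gamma$. They hold outside a noise event of probability at most $(p^A\sqrt{\pi\log p})^{-1}$. Apply this conditionally on $X$, on the event $Z\le\theta$.
\end{proof}

\appendix

\section{Some preliminary facts}\label{app:prelim}

\subsection{Representing a vector in $E_s$}

Let $\delta\in E_s$. Then $\norm{\delta_{T_0}}_2\le K(s,k_0,\Sigma)$, and
\[
\norm\delta_1\le(1+k_0)\sqrt s\,\norm{\delta_{T_0}}_2,\qquad
\norm{\delta_{T_0^c}}_2^2\le\norm{\delta_{T_0^c}}_1\norm{\delta_{T_0}}_1/s\le k_0\norm{\delta_{T_0}}_2^2 .
\]
With Assumption \ref{as:h}, this gives \eqref{eq:T}.

For any $v$ satisfying \eqref{eq:T}, set
\[
q_{j\pm}=\frac{(\pm v_j)_+}{\sqrt d}+\frac{1-\norm v_1/\sqrt d}{2p}.
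\]
Then $u(q)=v$ and $\norm{a(q)}_2\le s^{-1/2}+p^{-1/2}$, so $q\in\Q$. For every $q\in\Q$, Jensen's inequality gives $D(q\|q_0)\le\log(2p\norm q_2^2)\le\log(8p/s)\le3L$. The last part of \eqref{eq:Q} is Cauchy--Schwarz.

Suppose that random variables $F_{j\pm}$ satisfy $\E e^{F_{j\pm}}\le1$. The variational inequality $\sum qF\le D(q\|q_0)+\log\sum q_0e^F$ and Jensen's inequality give
\begin{equation}\label{eq:DV}
\E\sup_{q\in\Q}\sum_{j,\pm}q_{j\pm}F_{j\pm}\le3L .
\end{equation}
In the same way, if $\E e^{F_j}\le1$ for all $j$, then
\begin{equation}\label{eq:DVa}
\E\sup_{a\in\A}\sum_ja_jF_j\le\log(4p/s)\le2L .
\end{equation}

\subsection{Concentration}

We use the inequality of \citet{Bous02}; see also \citet[Theorem 12.5]{BLM13}. Let $W=\sup_g\sum_ig(X_i)$, taken over a countable class with $\E g(x)=0$ and $g\le R$. Put $V=n\sup_g\E g(x)^2+2R\,\E W$. Then for $\lambda,t>0$,
\begin{equation}\label{eq:bousquet}
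\log\E e^{\lambda(W-\E W)/R}\le\frac V{R^2}(e^\lambda-1-\lambda),\qquad
\PP(W\ge\E W+t)\le\exp\Big(\frac{-t^2}{2V+2Rt/3}\Big).
\end{equation}
Let $T=E_s$, $\tau\ge1$ and $\E Z_\tau\le\eta\le1$. We have $\mu(f_v^4\wedge\tau^4)\le\kappa\wedge\tau^2$. Taking $R=1$ for $Z_\tau^-$ and $R=\tau^2$ for $Z_\tau$, we obtain
\begin{equation}\label{eq:tails}
\PP(Z_\tau^->2\eta)\le\exp\Big(\frac{-c\eta^2n}{\kappa\wedge\tau^2}\Big),\qquad
\PP(Z_\tau>2\eta)\le\exp\Big(\frac{-c\eta^2n}{(\kappa\wedge\tau^2)+\eta\tau^2}\Big).
\end{equation}

\section{Proofs for the complexity measures}\label{app:complexity}

\subsection{Proof of Lemma \ref{lem:fixed}}

Let $\ve_i$ be independent uniform signs. By symmetrization, contraction and \eqref{eq:Q}, we have $\E W(\phi,S)\le4\operatorname{Lip}(\phi)J$, where
\[
J=\E\sup_{q\in\Q}\sum_i\ve_i\one_S(X_i)f_{u(q)}(X_i).
\]
For $\lambda>0$, the variables $F_{j\pm}=\sum_i\one_S(X_i)(\pm\lambda\ve_iX_{ij}-\lambda^2X_{ij}^2/2)$ satisfy $\E e^{F_{j\pm}}\le1$. So \eqref{eq:DV} gives
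\[
\frac{\lambda J}{\sqrt d}\le3L+\frac{\lambda^2}2\,\E\sup_{a\in\A}\sum_i\one_S(X_i)|X_i|_a^2\le3L+\frac{\lambda^2\gamma^2}2\big(n\mu(S)+N(\gamma)\big).
\]
Optimize over $\lambda$. \qed

\subsection{Proof of Lemma \ref{lem:step}}

We use the multiplier $\psi(t)=1+t+t^2/2>0$ of \citet{Cat12}. Since $\psi(t)\psi(-t)=1+t^4/4\ge1$, we have $\log\psi(t)\ge-\log\psi(-t)\ge t-t^2/2$.

Put $g_{j\pm}=\pm y_j$, and let $w'$ be the probability vector proportional to $w\psi(g)$. Then
\[
D(q\|w')-D(q\|w)=\log\sum w\psi(g)-\sum q\log\psi(g)\le-\sum(q-w)g+\sum\frac{q+w}2\,g^2 .
\]
This is the required inequality with $w'$ in place of $U(w,y)$.

Let $U(w,y)$ be the unique minimizer of $D(\cdot\|w')$ over $\Q$. It depends continuously on $w'$. The Pythagorean inequality for projections onto closed convex sets \citep{Csi75} gives $D(q\|U(w,y))\le D(q\|w')$ for all $q\in\Q$. Taking $q=q_0$ shows that $U(w,y)$ has positive entries. \qed

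\subsection{Proof of Lemma \ref{lem:select}}

Put $R=3\cdot4^l$. For a deterministic set $S$, Lemma \ref{lem:fixed} and \eqref{eq:profile} give
\[
\E W(\phi_l,S)\le\overline W(S):=C2^l\gamma_{l+k}\sqrt{dL\big(n\mu(S)+64^{-l-k}n+m\big)}.
\]
Also $\E W(\phi_l,S)\le2Rn\mu(S)$. Hence \eqref{eq:bousquet} applies to $W(\phi_l,S)$ with $V\le5R^2n\mu(S)$.

Now fix a deterministic word $\omega$ and let $S=S_{lk}(\omega)$. Given $\Xi$, reading $\omega$ uses a fixed set of at most $|\omega|$ rows of $X$. Condition on these rows too, so that $S$ is fixed. Keeping $S$ fixed, replace these rows in $\mu_n$ by new independent copies of $x$. This changes $W(\phi_l,S)$ by at most $R|\omega|$, and the previous paragraph applies conditionally to the modified variable. Since $e^\lambda-1-\lambda\le\lambda^2e^\lambda/2$, the variable
\[
F(\omega)=\lambda\Big(\frac{W(\phi_l,S)-\overline W(S)}R-|\omega|\Big)-3\lambda^2e^\lambda n\mu(S)
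\]
satisfies $\E e^{F(\omega)}\le1$. By \eqref{eq:kraft} and Jensen's inequality,
\[
\E\sup_\omega\big(F(\omega)-\cost(\omega)\big)\le\log2 .
\]
Evaluate at the given random word and rearrange. \qed

\subsection{Proof of Lemma \ref{lem:descent}}

By Lemma \ref{lem:step} and the definition of $G$, a correction at level $l$ of round $k$ lowers $D(q\|w_k)$ by at least $\pi_{lk}/(4d)-\pi_{lk}/(8d)=\pi_{lk}/(8d)$. This entropy is nonnegative and starts at no more than $3L$. That proves (i).

Given $X$ and the auxiliary points inspected so far, it is determined whether another letter will be recorded. If so, its entry $g$ is geometric with mean $1/\nu(G)<64^{l+k}$. In particular $g$ is almost surely finite, which with (i) gives termination. The conditional expected cost of the letter is at most
\[
(l+k+5)\log2+2\log64^{l+k}\le C(l+k+1).
\]
Summing over successive letters proves (ii).

When the level ends, $\mu(G)$ and $\mu_n(G)$ are at most $2\cdot64^{-l-k}$. With $\gamma=\gamma_{l+k}$, we have $H_{lk}\subset G\cup\{z:|z|_a^2>2\gamma^2\}$ for some $a\in\A$. Finally,
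\[
\sup_{a\in\A}\mu(|z|_a^2>2\gamma^2)\le\E\sup_{a\in\A}\mu_n(|z|_a^2>2\gamma^2)\le N(\gamma)/n .
\]
Together with \eqref{eq:profile}, this proves (iii). \qed

\section{Proof of Theorem \ref{thm:classes}}

\subsection{Bounded entries}

Here $N(B)=0$ and $|f_\delta(x)|\le B\sqrt d$ on $E_s$. Thus $Z=Z_\tau$ for $\tau^2=B^2d$, and (a) follows from \eqref{eq:main} and \eqref{eq:tails}. Also $\E|f_\delta(x)|^{2+1/h}\le(B\sqrt d)^{1/h}\le2$ for $h=\log_2(2B^2d)$. \qed

\subsection{Subgaussian entries}

By convexity, $(|z|_a^2-\gamma^2)_+\le\sum_ja_j(z_j^2-\gamma^2)_+$. Moreover $\E\exp((x_j^2-\gamma^2)_+/\alpha^2)\le1+2e^{-\gamma^2/\alpha^2}$. So \eqref{eq:DVa} yields
\begin{equation}\label{eq:Nsub}
N(\gamma)\le\frac{2\alpha^2}{\gamma^2}\big(L+ne^{-\gamma^2/\alpha^2}\big).
\end{equation}
This proves the first assertion of (b).

For the second, let $\eta\le1/200$ be a small absolute multiple of $\theta$, and suppose $n\ge\eta^{-2}\alpha^2h^2dL$. In Theorem \ref{thm:trunc} choose $T=E_s$ and
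\[
M^2=24\alpha^2h,\qquad B^2=M^2\log(1/\eta),\qquad m=L+\eta^{24h}n .
\]
By \eqref{eq:Nsub}, $N(B)\le m$. Since $2^{l/(4h)}M^2/\alpha^2\ge l\log64$, condition \eqref{eq:profile} holds as well.

Put $\tau_0^2=\min\{B^2d,\eta^{-20h}\}$. Then
\[
M\sqrt{hdL/n}\le5\eta,\qquad hB^2dL/n\le24\eta,\qquad \tau_0^2m/n\le25\eta .
\]
Therefore
\begin{equation}\label{eq:Ztau}
\E Z_\tau\le C\eta\qquad\text{whenever $\tau$ is at most an absolute multiple of $\tau_0$.}
\end{equation}
On $E_s$ we also have $\mu((f_\delta^2-\tau_0^2)_+)\le25\eta$. If $\tau_0^2=B^2d$, this follows from \eqref{eq:top}. Otherwise Assumption \ref{as:h} bounds it by $2\tau_0^{-1/h}=2\eta^{10}$. Hence $\norm{X\delta}_2^2/n\ge1-25\eta-Z_{\tau_0}^-$, and \eqref{eq:tails} completes the proof of (b). \qed

\subsection{Subgaussian rows}

Here $\alpha\ge1$ and $\kappa\le2\alpha^4$, so \eqref{eq:holder} allows $h=\log_2(2\alpha^4)$. Part (b) gives the lower estimate. For the upper estimate we keep the parameters of its proof. They satisfy $B^2\le\eta^{-4h}$ and $B^2\le\eta n$.

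By \eqref{eq:DV}, for $g\sim N(0,\Sigma)$ we have $\ell_*:=\E\sup_{\delta\in E_s}|\ip{g,\delta}|\le\sqrt{6dL}$. For a unit vector $y\in\R^n$, the vector $\sum_iy_i(\Psi_i-\E\Psi_0)$ is $\psi_2$ with constant $C\alpha$. Talagrand's comparison inequality \citep[Section 8.6]{Ver18} therefore gives
\[
\sup_{\delta\in E_s}\big|\ip{y,(X-\E X)\delta}\big|\le C\alpha(\ell_*+\sqrt t)
\]
with probability at least $1-2e^{-t}$. If $y$ is $r$-sparse, then $|\ip{y,\E X\delta}|\le\sqrt r$. Take a union bound over $1/2$-nets of the unit spheres of all $r$-dimensional coordinate subspaces, which have at most $(5en/r)^r$ points in total. With probability at least $1-e^{-t}$,
\[
\max_{|I|=r}\ \sup_{\delta\in E_s}\ \sum_{i\in I}f_\delta(X_i)^2\le C\alpha^2\big(dL+r\log(en/r)+t\big).
\]

Choose $t=\eta n/\alpha^2$ and $r=\lceil\eta n/B^2\rceil\le2\eta n/B^2$. Then $en/r\le\eta^{-6h}$, so the right side is at most $C_1\eta n$ for an absolute constant $C_1\ge1$. For each $\delta$, all but the $r$ largest values of $f_\delta(X_i)^2$ are then at most $\tau^2:=C_1B^2\le C_1\tau_0^2$. Thus
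\[
\norm{X\delta}_2^2/n\le1+Z_\tau+C_1\eta .
\]
Now apply \eqref{eq:Ztau} and \eqref{eq:tails}, noting that $\eta\tau^2\le C\alpha^4$. The total failure probability is at most $3\exp(-c\theta^2n/\alpha^4)$. Halving $c$ replaces the factor $3$ by $2$. \qed

\subsection{Log-concave rows}

By Borell's lemma there is an absolute $c_0>0$ with $\E e^{c_0|f_\delta(x)|}\le2$ on $E_s$. So $h$ and $\kappa$ are bounded by absolute constants. Write $\rho=\rho_{\max}(s)\ge1$. We show that for $n\ge sL$, Assumption \ref{as:B} holds with
\begin{equation}\label{eq:Blc}
B^2=C(L+\Lambda_0^2),\qquad \Lambda_0=\log\frac{e\rho n}{sL}.
\end{equation}
This suffices. Indeed, with $t=n/(dL)$ we then have $\Delta\le C\big(L+\log^2(\rho d/s)+\log^2(et)\big)/t$. Under the hypothesis of (d) this is at most $c\theta^2$, and Theorem \ref{thm:main} applies.

We use two observations. First, $\gamma^2N(\gamma)$ is nonincreasing in $\gamma$. So if $\gamma^2N(\gamma)\le R$, then $B^2=\max\{1,\gamma^2,R/L\}$ satisfies Assumption \ref{as:B}. Second, if $V_j\ge0$ and $\E e^{c_0V_j}\le e^{2L}$ for all $j$, then
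\begin{equation}\label{eq:Vj}
\E\sup_{a\in\A}\sum_ja_jV_j^2\le t^2+\frac2{\sqrt s}\Big(\sum_j\E V_j^4\one_{\{V_j>t\}}\Big)^{1/2}\le CL^2
\end{equation}
for $t=6L/c_0$, because each expectation in the sum is at most $Ce^{-L}\le Cs/p$. Put $\Lambda=\log(en/L)$.

\emph{A first bound.} Let $\gamma=2\Lambda/c_0$ and $V_j=\sum_i(|X_{ij}|-\gamma/2)_+$. Then $\E e^{c_0V_j}\le(1+2e^{-\Lambda})^n\le e^{2L}$, and $\sum_i(X_{ij}^2-\gamma^2)_+\le4V_j^2$. By convexity and \eqref{eq:Vj}, $\gamma^2N(\gamma)\le CL^2$. So we may take
\begin{equation}\label{eq:B1}
B^2=C(L+\Lambda^2).
\end{equation}

\emph{A second bound.} Let $r=\lceil L\rceil$. For $|I|=r$, let $G_I=\sup_{a\in\A}(\sum_{i\in I}|X_i|_a^2)^{1/2}$. Applying \eqref{eq:Vj} to $V_j=\sum_{i\in I}|X_{ij}|$ gives $\E G_I\le CL$. Splitting $a\in\A$ into blocks of $s$ entries in decreasing order, we find
\[
\norm{\Sigma^{1/2}\operatorname{diag}(a)\Sigma^{1/2}}_{\rm op}\le\rho\,(\norm a_\infty+1/s)\le3\rho/\sqrt s .
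\]
So $G_I$ is a $(3\rho/\sqrt s)^{1/2}$-Lipschitz function of $(\Psi_i)_{i\in I}$.

By \citet{Kla23}, the Poincar\'e constant of $\Psi_0$ is at most $C\log p$. (The dimension-free bound of \citet{BKL26} is not needed.) The Poincar\'e inequality tensorizes and implies exponential concentration \citep{Led01}. Hence
\[
\PP(G_I>\E G_I+\zeta t)\le3e^{-t},\qquad \zeta^2=C\rho(\log p)/\sqrt s .
\]
There are at most $e^{2L\Lambda}$ sets $I$. Put $G_*=\max_IG_I$ and $y=CL+3\zeta L\Lambda$. Then $\PP(G_*>y+\zeta t)\le3(L/n)e^{-t}$, and so $\E(G_*^2-y^2)_+\le Cy^2L/n$.

For each $a$, the $r$ largest values of $|X_i|_a^2$ sum to at most $G_*^2$, and every other value is at most $G_*^2/r$. With $\gamma^2=y^2/r$, it follows that
\[
\gamma^2N(\gamma)\le\E G_*^2+\frac nr\,\E(G_*^2-y^2)_+\le Cy^2 .
\]
So we may also take
\begin{equation}\label{eq:B2}
B^2=CL\big(1+\rho\Lambda^2(\log p)/\sqrt s\big).
\end{equation}

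\emph{Conclusion.} We have $\log s\le\Lambda\le\log s+\Lambda_0$. If $\Lambda^2\le L$ or $\log s\le4\Lambda_0$, then \eqref{eq:B1} gives \eqref{eq:Blc}. Otherwise
\[
\rho\le e^{\Lambda_0}\le s^{1/4},\qquad \Lambda\le2\log s,\qquad \log p\le L+\log s\le2\Lambda^2 .
\]
Then \eqref{eq:B2} is at most $CL(1+s^{-1/4}\log^4s)\le CL$. \qed

\section{Lower bounds: proof of Proposition \ref{prop:lower}}

\subsection{The Walsh design}

We use the subgroup test vectors of \citet{BLLMR19}. Index the columns by the characters $\chi$ of $\mathbb F_2^{\log_2p}$. Then $X_{i\chi}=Bb_i\chi(y_i)$, where $y_i$ is uniform and $b_i$ is Bernoulli with mean $B^{-2}$. For a subgroup $V$ of characters, the unit vector $\delta_V=|V|^{-1/2}\one_V$ satisfies
\[
t_{V,i}:=\ip{X_i,\delta_V}^2=B^2|V|\,b_i\one_{\{y_i\in V^\perp\}} .
\]
Let $n_V$ be the number of nonzero entries of $t_V\in\R^n$.

We may assume $\E\theta_s\le1/10$, so that the event $\theta_s\le1/5$ has probability at least $1/2$. Let $V\ne V'$ be subgroups of order $s/2$. Choose a subgroup $V''$ of order $s$ inside the group they generate, so that $V^\perp\cap(V')^\perp\subset(V'')^\perp$. On our event, $t_V$ and $t_{V'}$ differ in at least
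\[
n_V-n_{V''}\ge\Big(\frac85-\frac65\Big)\frac n{B^2s}
\]
positions. Hence $\norm{t_V-t_{V'}}_2^2\ge B^2sn/10$, while $\norm{t_V}_\infty\le B^2s/2$. The number of subgroups of order $s/2$ is at least $2^{\log_2(s/2)\log_2(2p/s)}\ge e^{cL\log s}$.

We apply the Sudakov minoration for Bernoulli processes \citep[Section 6.4]{Tal21}. For $P$ vectors $t$ with mutual $\ell_2$ distances at least $a$ and sup norms at most $b$, it gives $\E\max_t\sum_i\ve_it_i\ge c\min\{a\sqrt{\log P},a^2/b\}$. Since $\E t_{V,i}=1$, desymmetrization yields
\[
2n\,\E\theta_s\ge\E\max_{|V|=s/2}\sum_i\ve_i(t_{V,i}-1)=\E\max_{|V|=s/2}\sum_i\ve_it_{V,i}\ge c\min\big\{\sqrt{B^2snL\log s},\ n\big\}.
\]
In the last step we also used that the conditional mean of the maximum, given $X$, is nonnegative off our event. \qed

\subsection{A Gaussian multiplier}

Let $r=\min\{n,\lfloor\log_2(p/s)\rfloor\}$, which is of order $L$. Let $I$ index the $r$ rows with the largest multipliers $|\zeta_i|$. By the pigeonhole principle, some $s$ columns have the same sign pattern on $I$. The unit vector $\delta$ that is constant on these columns and zero elsewhere satisfies $\norm{X\delta}_2^2\ge s\sum_{i\in I}\zeta_i^2$. The standard estimate $\E\sum_{i\in I}\zeta_i^2\ge cr\log(en/r)$ for Gaussian order statistics proves (ii). \qed

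\end{document}
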